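\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\e}{\overline e}

\begin{document}

\title[A Short Proof of a Multiplicative Property]{A Short Proof of a Multiplicative Property for Zero-Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m,n\geq 2$ and $k\in[0,n-1]$. Grynkiewicz and Liu showed that the sequences of $mn+n-2+k$ terms from $C_n\oplus C_{mn}$ with no nontrivial zero-sum of length at most $mn+n-1-k$ can be classified once the corresponding sequences over $C_n\oplus C_n$ are known. They treated $k\in[2,n-2]$ and quoted the other values. We give a shorter proof, valid for all $k\in[2,n-1]$, in which one exchange of blocks replaces their case analysis and the only result quoted is the classical bound $\eta(C_n\oplus C_n)\leq 3n-2$. We also prove the cases $k\leq 1$ directly, so that the whole theorem is obtained without quoting any inverse result.
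\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Sequences are written in the multiplicative notation of \cite{GHK} and \cite{GL2}. We first collect the part of it that is needed here.

\subsection*{Notation}
The set of integers from $x$ to $y$ is $[x,y]$, and $C_n$ is a cyclic group of order $n$. Let $G$ be a finite abelian group. A \textbf{basis} of $G$ is a pair $(e_1,e_2)$ with $G=\la e_1\ra\oplus\la e_2\ra$. A \textbf{sequence} $S=g_1\bdot\ldots\bdot g_\ell$ over $G$ is an unordered list with repetition allowed. It has length $|S|=\ell$, sum $\sigma(S)=g_1+\ldots+g_\ell$ and support $\supp(S)=\{g_1,\ldots,g_\ell\}$. It is \textbf{nontrivial} if $\ell\geq 1$ and \textbf{zero-sum} if $\sigma(S)=0$. The \textbf{constant} sequence with $t$ terms equal to $g$ is $g^{[t]}$.

We write $T\mid S$ if $T$ is a subsequence of $S$, and $S\bdot T^{[-1]}$ for its complement. The set of sums $\sigma(T)$ with $T\mid S$ and $1\leq |T|\leq t$ is $\Sigma_{\leq t}(S)$. A sequence with no nontrivial zero-sum subsequence is \textbf{zero-sum free}. Homomorphisms act on sequences term by term.

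\subsection*{Background}
The following values of the Davenport constant and the $\eta$-invariant go back to Olson \cite{Olson} and to van Emde Boas and Kruyswijk; see \cite[Theorem 5.8.3]{GHK}. Our proof of Theorem \ref{thm-main} quotes nothing else.

\begin{theirtheorem}\label{thm-classical}
A sequence over $C_n\oplus C_n$ with at least $2n-1$ terms has a nontrivial zero-sum subsequence. If it has at least $3n-2$ terms, then it has such a subsequence of length at most $n$.
\end{theirtheorem}

Wang and Zhao \cite{WZ} interpolated between these statements: for $k\in[0,n-1]$, any $mn+n-1+k$ terms from $C_n\oplus C_{mn}$ contain a nontrivial zero-sum of length at most $mn+n-1-k$. Extending the conjectures for $m=1$ in \cite{GWZ} and \cite{GL1}, Grynkiewicz and Liu proposed the following list of extremal sequences \cite[Conjecture 1.1]{GL2}.

\begin{conjecture}\label{conj}
Let $G=C_n\oplus C_{mn}$, where $n\geq 2$ and $m\geq 1$, and let $k\in[0,n-1]$. Suppose a sequence $S$ over $G$ satisfies
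\begin{equation}\label{hyp}
|S|=mn+n-2+k\quad\text{and}\quad 0\notin\Sigma_{\leq mn+n-1-k}(S).
\end{equation}
Then $S$ appears in the list below, for some basis $(e_1,e_2)$ of $G$ with $\ord(e_2)=mn$ or some generating set $\{g_1,g_2\}$ of $G$ with $\ord(g_1+g_2)=mn$. For $m=1$, alternative (a) always applies.
\begin{itemize}
\item[1.] For $k=0$: the sequence $S\bdot(-\sigma(S))$ is as in Item 2.
\item[2.] For $k=1$:
\begin{itemize}
\item[(a)] $S=e_1^{[n-1]}\bdot\prod^\bullet_{i\in[1,mn]}(x_ie_1+e_2)$ with $x_i\in[0,n-1]$ and $\sum x_i\equiv1\pmod n$;
\item[(b)] $S=e_2^{[mn-1]}\bdot\prod^\bullet_{i\in[1,n]}(x_ie_2+e_1)$ with $x_i\in[0,mn-1]$ and $\sum x_i\equiv1\pmod{mn}$;
\item[(c)] $S=g_1^{[sn-1]}\bdot(g_1+g_2)^{[(m-s)n+1]}\bdot\prod^\bullet_{i\in[1,n-1]}(-x_ig_1+g_2)$ with $s\in[1,m-1]$, $x_i\in[-1,n-2]$, $\sum x_i=0$ and $ng_2=0$; or
\item[(d)] $S=g_1^{[n-1]}\bdot(g_1+g_2)^{[(m-1)n+1]}\bdot\prod^\bullet_{i\in[1,n-1]}(-x_ig_1+g_2)$ with $x_i\in[-1,n-2]$ and $\sum x_i=0$.
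\end{itemize}
\item[3.] For $k\in[2,n-2]$:
\begin{itemize}
\item[(a)] $S=e_1^{[n-1]}\bdot e_2^{[sn-1]}\bdot(e_1+e_2)^{[(m-s)n+k]}$ with $s\in[1,m]$; or
\item[(b)] $S=g_1^{[n-1]}\bdot g_2^{[n-1]}\bdot(g_1+g_2)^{[(m-1)n+k]}$.
\end{itemize}
\item[4.] For $k=n-1$:
\begin{itemize}
\item[(a)] $S=e_1^{[n-1]}\bdot e_2^{[sn-1]}\bdot(xe_1+e_2)^{[(m-s)n+n-1]}$ with $s\in[1,m]$, $x\in[1,n-1]$ and $\gcd(x,n)=1$; or
\item[(b)] $S=g_1^{[n-1]}\bdot g_2^{[n-1]}\bdot(g_1+g_2)^{[mn-1]}$.
\end{itemize}
\end{itemize}
\end{conjecture}

Our aim is a simpler proof of their main result \cite[Theorem 1.2]{GL2}.

\begin{theorem}\label{thm-main}
Let $m,n\geq 2$ and $k\in[0,n-1]$. Conjecture \ref{conj} for $k$ in $C_n\oplus C_n$ implies Conjecture \ref{conj} for $k$ in $C_n\oplus C_{mn}$.
\end{theorem}

For $k\leq 1$ and $k=n-1$, this reduction is due to Schmid \cite{Sch1} \cite{Sch2}, and \cite{GL2} quotes these cases. For $k\in[2,n-2]$, the proof in \cite{GL2} removes $m-1$ short blocks from $S$ and finds the length of the remainder from the Wang--Zhao theorem. It then compares the bases attached to two remainders case by case, and lifts the result to $G$ using a second kind of decomposition.

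Section \ref{sec-main} replaces that entire argument and covers $k=n-1\geq 2$ at the same time. We remove the same blocks, but observe that \emph{any two} terms of $S$ can be kept in the remainder. If we start with as many constant blocks as possible, one exchange then shows that $S$ has only three distinct terms. The comparison of bases, the second decomposition and the Wang--Zhao theorem are not needed.

Section \ref{sec-small} proves the cases $k\leq 1$, and may be skipped by a reader who prefers to quote them as \cite{GL2} does. Schmid's proof of these cases rests on a structure theorem of Gao and Geroldinger \cite[Theorem 7.1]{GG}. We use an argument about carries instead.

Several ingredients are borrowed. Removing blocks is the standard inductive method \cite[Section 5.7]{GHK}. Claim A adapts Schmid's computation for $k=n-1$ in \cite{Sch2}. He too obtains a contradiction from a fourth element in a remainder, by an argument that needs the remainder to have length $3n-3$. Keeping a single term out of the blocks, the fact that $n-1$ equal terms determine a block in the quotient, and the last paragraph of Section \ref{sec-main} all appear in \cite{GL2}. Claims C and D have counterparts in \cite{Sch1}, and Claim C also in \cite{Zhong}.

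The hypothesis of Theorem \ref{thm-main} is now known in all cases. The last of them were settled by Ebert and Grynkiewicz \cite{EG}, building on \cite{GL1} and on the earlier work for $k\in\{0,1,n-1\}$ surveyed in \cite{EG}. As they point out, this has the following consequence.

\begin{corollary}
Conjecture \ref{conj} holds for all $m\geq 1$, $n\geq 2$ and $k\in[0,n-1]$.
\end{corollary}

\section{Reduction to the Diagonal Case for $k\geq 2$}\label{sec-main}

From now on, $m,n\geq 2$, $G=C_n\oplus C_{mn}$, and $S$ satisfies \eqref{hyp}. Let $H=nG\cong C_m$, and let $\varphi:G\rightarrow G/H\cong C_n\oplus C_n$ be the quotient map. A \emph{block} is a subsequence $B\mid S$ with $1\leq|B|\leq n$ and $\sigma(B)\in H$. A \emph{decomposition} is a factorization
$$S=W\bdot W_1\bdot\ldots\bdot W_{m-1}$$
in which every $W_i$ is a block. Its \emph{remainder} $W$ has length at least $2n-2+k$. We begin with a lemma valid for every $k\in[0,n-1]$. Items 2--4 refer to an arbitrary decomposition.

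\begin{lemma}\label{lem}\leavevmode
\begin{itemize}
\item[1.] Reserve at most $k$ terms of $S$. Any family of at most $m-1$ disjoint blocks avoiding them extends to a decomposition with the reserved terms in its remainder.
\item[2.] The sums $\sigma(W_1),\ldots,\sigma(W_{m-1})$ all equal one generator $h$ of $H$.
\item[3.] If $T\mid W$ is nontrivial and $\sigma(T)\in H$, then $|T|\geq 2n-k$. If also $|T|\leq 2n$, then $\sigma(T)=h$.
\item[4.] If $(\varphi(a),\varphi(b))$ is a basis of $G/H$ and $na+nb=h$, then $G=\la a,b\ra$ and $\ord(a+b)=mn$. If also $na=0$, then $(a,b)$ is a basis of $G$ with $\ord(b)=mn$.
\end{itemize}
\end{lemma}

\begin{proof}
1. While at most $m-2$ blocks have been chosen, at least $|S|-k-(m-2)n=3n-2$ terms are available, and Theorem \ref{thm-classical} gives another block.

2. By \eqref{hyp}, $W_1\bdot\ldots\bdot W_{m-1}$ is zero-sum free. So for any ordering of the blocks, the $m$ partial sums $0,\sigma(W_1),\sigma(W_1\bdot W_2),\ldots$ are distinct and fill $H$. Interchanging the first two blocks affects only one partial sum, so these blocks have the same sum. Thus all the sums equal some $h$, whose multiples fill $H$.

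3. Write $\sigma(T)=jh$ with $j\in[1,m]$. Then $T\bdot W_1\bdot\ldots\bdot W_{m-j}$ is zero-sum, so $|T|+(m-j)n\geq mn+n-k$. Hence $|T|\geq(j+1)n-k$, which gives both assertions.

4. The subgroup $\la a,b\ra$ contains $H$ and maps onto $G/H$, so it is $G$. Since $\varphi(a+b)$ has order $n$ and $n(a+b)$ has order $m$, we have $\ord(a+b)=mn$. If $na=0$, then equality holds throughout in $|G|\leq\ord(a)\ord(b)\leq n\cdot mn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for $k\geq 2$]
Here $n\geq k+1\geq 3$.

\subsection*{Claim A}
Every remainder $W$ satisfies $\supp(W)=\{a,b,c\}$ and $a^{[n-1]}\bdot b^{[n-1]}\bdot c^{[k]}\mid W$, where $(\varphi(a),\varphi(b))$ is a basis of $G/H$ and
$$c=xa+b,\qquad h=na+nb$$
for some $x\in[1,n-1]$ coprime to $n$. If $x\neq 1$, then $k=n-1$ and $na=0$.

\begin{proof}
By Lemma \ref{lem}.3, the assumed case of Conjecture \ref{conj} applies to every subsequence of $\varphi(W)$ of length $2n-2+k\geq 4$. So $\varphi(W)$ has exactly three distinct terms $\e_1$, $\e_2$ and $\e_3=x\e_1+\e_2$, with multiplicities at least $n-1$, $n-1$ and $k$. Here $(\e_1,\e_2)$ is a basis, $\gcd(x,n)=1$, and $x=1$ unless $k=n-1$. When $k=n-1$, interchanging $\e_2$ and $\e_3$ replaces $x$ by $n-x$. Thus we may assume $1\leq x<n/2$.

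By Lemma \ref{lem}.3, $\sigma(T)=h$ for every $T\mid W$ with
$$\varphi(T)=\e_1^{[n-tx]}\bdot\e_2^{[n-t]}\bdot\e_3^{[t]},\qquad t\in\{1,2\}.$$
Given two terms of $W$ with the same image $\e_i$, some such $T$ contains the first and not the second: take $t=2$ if $i\leq 2$, and $t=1$ if $i=3$. Swapping them preserves $\sigma(T)$, so they are equal. Hence $\supp(W)=\{a,b,c\}$, with images $\e_1,\e_2,\e_3$, and
$$na+nb+t(c-xa-b)=h\quad\text{for }t=1,2.$$
This gives $c=xa+b$ and $h=na+nb$. If $x\geq 2$, then $k=n-1$, and Lemma \ref{lem}.3 applies to $a^{[2n-tx]}\bdot b^{[n-t]}\bdot c^{[t]}$ with $t=\lceil n/x\rceil$. It yields $2na+nb=h$, so $na=0$.
\end{proof}

Now fix a decomposition with as many constant blocks as possible, and take $a,b,c,x$ from Claim A.

\subsection*{Claim B}
$\supp(S)=\{a,b,c\}$.

\begin{proof}
Any two terms of $S$ lie in a common remainder by Lemma \ref{lem}.1, so Claim A shows that $\varphi$ is injective on $\supp(S)$.

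Suppose some $W_i$, say $W_1$, has a term $g\notin\{a,b,c\}$. Keep the other blocks, and reserve $g$ and one copy of $c$ from $W$. Lemma \ref{lem}.1 gives a new block $W'_1$ and remainder $W'$ with
$$W'\bdot W'_1=W\bdot W_1\quad\text{and}\quad g,c\in\supp(W').$$
As $|\supp(W')|=3$, some $d\in\{a,b\}$ is missing from $W'$, so $d^{[n-1]}\mid W'_1$. Since $(n-1)\varphi(d)=-\varphi(d)\neq 0$, the block $W'_1$ has one more term, with image $\varphi(d)$. By injectivity, $W'_1=d^{[n]}$. But $W$ contains no block, by Lemma \ref{lem}.3, so $d$ occurs in $W_1$ along with $g$. We have replaced a nonconstant block by a constant one, contrary to our choice.
\end{proof}

Let $a^{[p]}\bdot b^{[q]}\bdot c^{[r]}$ be a block, so that $n\mid q+r$ and $n\mid p+xr$. Either $q=r=0$ and $p=n$, or else $q+r=n$, $p=0$ and $n\mid r$. Hence every $W_i$ is $a^{[n]}$, $b^{[n]}$ or $c^{[n]}$, and counting terms gives $W=a^{[n-1]}\bdot b^{[n-1]}\bdot c^{[k]}$.

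Each $W_i$ has sum $h=na+nb\neq 0$. If $na\neq 0$ and $nb\neq 0$, then $x=1$ and every $W_i$ is $c^{[n]}$, so
$$S=a^{[n-1]}\bdot b^{[n-1]}\bdot(a+b)^{[(m-1)n+k]}.$$
Otherwise we may assume $na=0$, by symmetry if $x=1$ and by Claim A if $x\neq 1$. Then no $W_i$ is $a^{[n]}$, so
$$S=a^{[n-1]}\bdot b^{[sn-1]}\bdot(xa+b)^{[(m-s)n+k]}\quad\text{for some }s\in[1,m].$$
By Lemma \ref{lem}.4, these are alternatives (b) and (a) of Item 3 or 4 in Conjecture \ref{conj}.
\end{proof}

\section{The case $k\leq 1$}\label{sec-small}

We keep the notation of Section \ref{sec-main} and turn to the values of $k$ first treated in \cite{Sch1}.

\begin{proof}[Proof of Theorem \ref{thm-main} for $k=1$]
By \eqref{hyp}, every proper subsequence of $S$ is zero-sum free. Let $W$ be any remainder. By Lemma \ref{lem}.3 and the hypothesis, any $2n-1$ terms of $\varphi(W)$ form a nonconstant zero-sum. Among $2n$ terms with this property, each would equal the sum of all, which is absurd. So $|W|=2n-1$, $\sigma(W)=h$ and $\sigma(S)=mh=0$. Since every block occurs in a decomposition, \emph{every block has length $n$}.

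Fix a decomposition. Write $W=E\bdot f_1\bdot\ldots\bdot f_n$ and $f_I=\sum_{i\in I}f_i$, where
$$\varphi(E)=\e_1^{[n-1]},\qquad\varphi(f_i)\in\la\e_1\ra+\e_2,\qquad\varphi(f_{[1,n]})=\e_1$$
for a basis $(\e_1,\e_2)$ of $G/H$. Note that the $\varphi(f_i)$ are not all equal. Let $P$ be the set of sums $\sigma(V)$, where $V$ is a nontrivial proper subsequence of some $W_i$. Then $P\cap H=\emptyset$.

\subsection*{Claim C}
If $v\in P$, $U\mid W$ and $\varphi(\sigma(U))=\varphi(v)$, then $\sigma(U)=v$.

\begin{proof}
Say $v=\sigma(V)$ with $V\mid W_1$, and put $A=W_1\bdot V^{[-1]}\bdot U$. Then $\sigma(A)\in H$, and $A\bdot W_2\bdot\ldots\bdot W_{m-1}$ is zero-sum free because it omits $V$. Thus $\sigma(A)\notin\{0,-h,\ldots,-(m-2)h\}$, leaving $\sigma(A)=h=\sigma(W_1)$.
\end{proof}

The \emph{level} of $v\in P$ is the $\e_2$-coordinate $y\in[0,n-1]$ of $\varphi(v)$. For each $I\subseteq[1,n]$ with $|I|=y$, Claim C gives $j_I\in[0,n-1]$ such that
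\begin{equation}\label{rep}
v=f_I+\sigma(E')\quad\text{for every $E'\mid E$ with $|E'|=j_I$}.
\end{equation}
A term $g$ of some $W_i$ with level $0$ forms a block together with $n-j_\emptyset$ terms of $E$. In that case $j_\emptyset=1$ and $E=g^{[n-1]}$.

\subsection*{Claim D}
The basis can be chosen so that $E=a^{[n-1]}$ for some $a\in G$.

\begin{proof}
Suppose $E$ is not constant, and apply \eqref{rep} to a term $g$ of $W_1$. Its level $y$ is positive, and every $j_I$ is $0$ or $n-1$. The $\varphi(f_I)$ are not all equal, so some $j_I$ is $n-1$. Then $g\bdot\prod^\bullet_{i\notin I}f_i$ is a block of length $n+1-y$, whence $y=1$. So each $f_i$ either equals $g$ or has image $\varphi(g)+\e_1$. As $\varphi(f_{[1,n]})=\e_1$, exactly $n-1$ of them equal $g$. Now use the basis $(\varphi(g),\e_1)$.
\end{proof}

\subsection*{Claim E}
After reindexing, $f_i=x_ia+b$ for some $b\in G$ and integers $x_1\geq\ldots\geq x_n$ with sum $1$. Unless every $W_i$ is $a^{[n]}$, we can also arrange that $x_1-x_n\leq n-1$.

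\begin{proof}
If every $W_i$ is $a^{[n]}$, then $H=\la na\ra$, so the $f_i$ lie in one coset of $\la a\ra$. Otherwise some $v\in P$ has level $y\geq 1$. Then any three of the $f_i$ lie in one translate of $\{0,a,\ldots,(n-1)a\}$. To see this, apply \eqref{rep} to the sets $[1,n]\setminus\{i\}$ if $y=n-1$. If $y\leq n-2$, apply it to the sets $J\cup\{i\}$, where $J$ consists of $y-1$ indices other than the given three.

In this second case, write $f_i=x_ia+f_1$. If $na=0$, take $x_i\in[0,n-1]$. If $na\neq 0$, then $\ord(a)\geq 2n$, so there is a unique choice with $|x_i|\leq n-1$, and the triple $f_1,f_i,f_l$ shows that $|x_i-x_l|\leq n-1$.

In all cases, $\varphi(f_{[1,n]})=\varphi(a)$ gives $\sum x_i\equiv1\pmod n$. Subtracting one integer from all the $x_i$, and changing $b$ to compensate, makes their sum $1$.
\end{proof}

Now $h=\sigma(W)=na+nb$, so Lemma \ref{lem}.4 applies to $(a,b)$ and to $(b,a)$. If every $W_i$ is $a^{[n]}$, then $nb=0$, and Item 2(b) holds with basis $(b,a)$. We exclude this case from now on.

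\subsection*{Claim F}
Every $v\in P$ equals $xa+yb$ with $x,y\in[0,n-1]$. If $nb\neq 0$, then $y\geq 1$. If $na\neq 0$, then $x\geq\max\{1,\,x_1+\ldots+x_y\}$.

\begin{proof}
Let $y$ be the level of $v$. If $y=0$, then $v=xa$ with $x\in[1,n-1]$, and Claim C applied to $a^{[x-1]}\bdot f_1\bdot\ldots\bdot f_n$ gives $nb=0$.

Let $y\geq 1$ and put $x_I=\sum_{i\in I}x_i$. By \eqref{rep}, $v=(x_I+j_I)a+yb$ whenever $|I|=y$, which suffices if $na=0$. If $na\neq 0$, the integers $x_I+j_I$ are congruent modulo $\ord(a)\geq 2n$, and they change by at most $2n-2$ when one element of $I$ is replaced. So they have a common value $x$, and $x_I\leq x\leq x_I+n-1$ for all $I$. The average of the $x_I$ is $y/n$, so some $x_I\geq 1$ and some $x_I\leq 0$. Hence $x\in[1,n-1]$.
\end{proof}

\subsection*{Claim G}
Let $xa+yb$, with $x,y\in[0,n-1]$, be a term of some $W_i$. If $na\neq 0$, then $x=1$. If $nb\neq 0$, then $y=1$.

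\begin{proof}
Add up the terms of $W_i$ one at a time, starting with the given term. The terms and the first $n-1$ partial sums lie in $P$. Their coordinates in Claim F add modulo $n$, and at each step the two carries $\epsilon,\delta\in\{0,1\}$ satisfy $\epsilon na+\delta nb=0$. If $na\neq 0$, this forces $\epsilon=0$, because $na+nb\neq 0$. The $a$-coordinates of these $n-1$ partial sums then increase strictly within $[1,n-1]$, so the first is $1$. The same argument applies to $b$.
\end{proof}

If $na=0$, then $nb\neq 0$, so $S$ consists of $a^{[n-1]}$ and $mn$ terms from $\la a\ra+b$. As $\sigma(S)=0$, Item 2(a) holds. So let $na\neq 0$. By Claims F and G, each term of each $W_i$ is $a+yb$ for some $y\in[0,n-1]$ with $x_1+\ldots+x_y\leq 1$.

Suppose some such term has $y\geq 2$, so that $nb=0$. From $x_{y+1}+\ldots+x_n\geq 0$ we get $x_2\geq\ldots\geq x_{y+1}\geq 0$. As $x_1\geq 1$, this forces $x_1=1$ and $x_2=0$, and then $x_2=\ldots=x_n=0$. Thus $S$ consists of $b^{[n-1]}$ and $mn$ terms from $\la b\ra+a$, and Item 2(a) holds with basis $(b,a)$.

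Otherwise all terms of the $W_i$ are $a$ or $a+b$. The latter occurs, so $x_1=1$. Being a block, each $W_i$ is $a^{[n]}$ or $(a+b)^{[n]}$, and hence
$$S=a^{[sn-1]}\bdot(a+b)^{[(m-s)n+1]}\bdot{\prod}^\bullet_{i\in[2,n]}(x_ia+b)\quad\text{for some }s\in[1,m-1].$$
The integers $-x_2,\ldots,-x_n$ are at least $-1$ and have sum $0$, so they lie in $[-1,n-2]$. If $s=1$, Item 2(d) holds. If $s\geq 2$, then $na=h$, so $nb=0$ and Item 2(c) holds.

For $n=2$ we have $k=n-1$, so Item 4 must also be checked. In this case 2(a) and 2(c) are instances of 4(a), the latter with basis $(b,a)$. The forms 2(b) and 2(d) are instances of 4(b), with $g_1,g_2$ the two terms left after removing $2m-1$ equal ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for $k=0$]
Let $T$ be a sequence over $C_n\oplus C_n$ with $|T|=2n-1$ and $0\notin\Sigma_{\leq 2n-2}(T)$. It is zero-sum by Theorem \ref{thm-classical}. Applying the hypothesis to $T$ with one term deleted shows that $T$ has the form 2(a). So Conjecture \ref{conj} holds for $k=1$ in $C_n\oplus C_n$, and hence in $G$. Since $S$ is zero-sum free, $S\bdot(-\sigma(S))$ has no nontrivial proper zero-sum subsequence, and it is therefore as in Item 2.
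\end{proof}

\end{document}
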